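\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title[Deformations of piecewise expanding maps: short proofs]{Deformations of piecewise expanding maps:\\ {\small Short proofs of the Birkhoff sum formula and of the manifold theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grotta-Ragazzo and Smania showed that infinitesimal conjugacies of a piecewise expanding interval map are primitives of Birkhoff sums, modulo Lipschitz functions. They deduced that topological classes are Banach manifolds of finite codimension. We give short and mutually independent proofs of both theorems. The first comes from one change of variables in a Stieltjes integral. The second comes from the implicit function theorem and an elementary monotonicity argument, with no ergodic theory. It no longer requires Lasota--Yorke stability, and in the space of piecewise $C^k$ maps it gives a manifold of class $C^{[k]}$ for $k\geq1$, instead of $C^{[k/2]}$ for $k\geq3$.
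\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A phenomenon that keeps reappearing in dimension one is that

\medskip
\noindent{\it prescribing the topological type of a map imposes only finitely many smooth, independent conditions on it.}
\medskip

For analytic maps this is understood through quasiconformal tools, which go back to the holomorphic motions of Ma\~n\'e, Sad and Sullivan \cite{mss}. See Lyubich \cite{lyubich} for hybrid classes of quadratic-like maps, Avila, Lyubich and de Melo \cite{alm} for real-analytic unimodal maps, and Clark and van Strien \cite{cs} for maps with several critical points.

Piecewise expanding maps of finite smoothness call for real methods. Baladi and Smania \cite{bs0,bs1} described the smooth deformations of unimodal ones. Grotta-Ragazzo and Smania \cite{gs2} allowed discontinuities and any number of branches. Their central result \cite[Theorem 7.1]{gs2} expresses infinitesimal conjugacies through Birkhoff sums. From it they obtain the manifold structure of topological classes \cite[Theorem 10.2]{gs2}, by integrating Log-Lipschitz vector fields. We know of no other proof of either theorem in this generality.

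Here we reprove both, as Theorems \ref{birkhoff} and \ref{manifold}. No result of \cite{gs2} or of its companion \cite{gs1} is used. For the first theorem, the only dynamical input is the classical theory of the transfer operator on $BV$, which is already needed to state it. The second uses only calculus in Banach spaces. Both come out stronger, and we correct a sign in the first and a count in the second (Remarks \ref{sign} and \ref{count}). We do not revisit the other results of \cite{gs2}, such as those on families and on quasisymmetric classes.

Several ingredients are borrowed. The functionals $J$ and the bounded solutions of Section \ref{horizontal} are taken from \cite{bs0,bs1,gs2}. Solving a conjugacy equation by a fixed point or implicit function argument is classical, see Moser \cite{moser} and de la Llave, Marco and Moriy\'on \cite{lmm}. In \cite{gs2} this is done on the postcritical set, with extended branches. The link between the twisted equation and the Liv\v{s}ic equation appears in de Lima and Smania \cite{ls} for circle maps, and Marmi and Smania \cite{ms} recently gave a version with fractional derivatives for maps with full branches. Tasaki, Gilbert and Dorfman \cite{tgd} evaluate Stieltjes integrals against de Rham functions by means of their functional equation. Our contribution consists of Lemma \ref{key} and Proposition \ref{order}, and of the observation that they replace the technical parts of the original proofs.

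\part{Outline of the method}

This part is informal, and the proofs do not depend on it.

\section{Derivatives of infinitesimal conjugacies as functionals}

An infinitesimal conjugacy is a continuous solution $\alpha$ of the {\bf twisted cohomological equation}
\begin{equation}\label{tce}
v=\alpha\circ f-Df\cdot\alpha .
\end{equation}
As explained in \cite{gs2}, formal differentiation gives
\begin{equation}\label{formal}
D\alpha-D\alpha\circ f=\phi,\qquad \phi=-\frac{Dv+D^2f\cdot\alpha}{Df},
\end{equation}
and suggests that $D\alpha=\sum_j\phi\circ f^j$. But $\alpha$ may be nowhere differentiable. In \cite{gs2} it is therefore approximated by piecewise smooth functions, built with cutoffs along the critical orbits, and the work lies in estimating the errors.

We use instead that every continuous $\alpha$ defines a bounded functional $T_\alpha(\psi)=\int\psi\,d\alpha$ on $BV$, which is exactly the space where the transfer operator $L$ is understood. A change of variables gives (\ref{formal}) in the form
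$$T_\alpha(\psi-L\psi)=\int\phi\psi\,dm,$$
with no error term. Telescoping this identity produces the Birkhoff sum. Evaluating it on the eigenfunctions of $L$ produces the remaining terms.

\section{Conjugacies without flows}

Let $g$ be close to $f$, and extend its branches a little. The implicit function theorem gives a bounded function $h_g$, close to the identity, that fixes the break points and satisfies $g\circ h_g=h_g\circ f$ at all other points. Asking for this equation at the break points too imposes finitely many independent conditions on $g$. The difficulty is to show that they force $h_g$ to be a homeomorphism. It is at the corresponding step that \cite{gs2} needs flows of Log-Lipschitz vector fields, and hence uniform Lasota--Yorke estimates.

We look at the largest drop $d=\sup_{x\leq y}(h_g(x)-h_g(y))$. Since $h_g$ is close to the identity, it can drop only across short intervals. A fixed iterate $f^N$ cuts such an interval into at most two pieces, and multiplies the drop across each piece by a factor larger than two. So $d=0$. Only the partition of the fixed map $f^N$ is involved, which is why no stability hypothesis appears.

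\part{Piecewise expanding maps}

\section{The maps and their transfer operators}

Let $I=[a,b]$, let $C=\{a=c_0<c_1<\dots<c_n=b\}$, and put $I_i=[c_{i-1},c_i]$. For real $k\geq0$, let $\B^k(C)=\prod_{i=1}^nC^k(I_i)$, with H\"older spaces when $k$ is not an integer. We view $w=(w_i)\in\B^k(C)$ as a function on $I\setminus C$. For $k\geq1$, the set $\B^k_{exp}(C)$ consists of those $f\in\B^k(C)$ with values in $I$ and $\inf|Df|>1$.

Let $\hat C=\{c_{i-1}^+,c_i^-\colon 1\leq i\leq n\}$ be the set of one-sided endpoints of the intervals $I_i$. It has $2n$ elements. We write $w(c_{i-1}^+)=w_i(c_{i-1})$ and $w(c_i^-)=w_i(c_i)$.

The {\it topological class} $\mathcal T(f)$ of $f\in\B^k_{exp}(C)$ is the set of $g\in\B^k_{exp}(C)$ such that $g\circ h=h\circ f$ on $I\setminus C$, for some homeomorphism $h$ of $I$ fixing each point of $C$. The normalization $h|_C=\id$ is the one used in the arguments of \cite{gs2}. For increasing $h$ it is automatic when every interior point of $C$ is a turning point or a discontinuity of $f$.

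\subsection{The transfer operator}
Let $m$ be the Lebesgue measure on $I$, and let $BV$ be the space of complex functions of bounded variation on $I$, modulo null sets. The norm $|\psi|_{BV}$ is the infimum, over representatives, of the variation of $\psi$ extended by zero to $\R$. The transfer operator of $f\in\B^2_{exp}(C)$ is
$$L\psi=\sum_i 1_{f_i(I_i)}\cdot\frac{\psi}{|Df_i|}\circ f_i^{-1}.$$
It satisfies $\int u\,L\psi\,dm=\int (u\circ f)\,\psi\,dm$ for $u\in L^\infty$, and $|L\psi|_{L^1}\leq|\psi|_{L^1}$. We use two classical facts, due to Lasota and Yorke \cite{ly}, Hofbauer and Keller \cite{hk} and Rychlik \cite{rychlik}.

\begin{itemize}
\item {\bf (Lasota--Yorke inequality)} There are $A>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{LY}
|L^N\psi|_{BV}\leq A\theta^N|\psi|_{BV}+A|\psi|_{L^1}\qquad(N\geq0,\ \psi\in BV).
\end{equation}
\item {\bf (Spectral decomposition)} There are an integer $p=p(f)\geq1$ and a set $\Lambda\ni1$ of $p$th roots of unity such that, on $BV$,
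$$L=\sum_{\lambda\in\Lambda}\lambda\Phi_\lambda+K.$$
The $\Phi_\lambda$ are finite rank projections that extend to bounded maps $L^1\to BV$. We have $\Phi_\lambda\Phi_{\lambda'}=0$ for $\lambda\neq\lambda'$ and $K\Phi_\lambda=\Phi_\lambda K=0$. The spectral radius of $K$ is less than one.
\end{itemize}
In particular $L\Phi_\lambda=\Phi_\lambda L=\lambda\Phi_\lambda$, and $L^{Np}\to\Pi:=\sum_\lambda\Phi_\lambda$ in operator norm on $BV$.

\subsection{Stieltjes integrals}
For continuous $\alpha\colon I\to\mathbb C$ and $\psi$ of bounded variation, the Riemann--Stieltjes integral
$$T_\alpha(\psi)=\int_a^b\psi\,d\alpha=\alpha(b)\psi(b)-\alpha(a)\psi(a)-\int_a^b\alpha\,d\psi$$
exists. It depends only on the class of $\psi$ in $BV$, because the tags of the Riemann sums can be chosen outside any null set. Clearly
\begin{equation}\label{T}
|T_\alpha(\psi)|\leq|\alpha|_\infty|\psi|_{BV},\qquad T_\alpha(1_{[x,y]})=\alpha(y)-\alpha(x).
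\end{equation}
If $\alpha$ is Lipschitz, then $T_\alpha(\psi)=\int\psi\,D\alpha\,dm$.

\section{Infinitesimal conjugacies are primitives of Birkhoff sums}\label{secB}

In this section all functions other than $f$ may be complex valued. Given $\phi\in L^\infty$, put
$$S_N(\psi)=\sum_{j=0}^{Np-1}\int\psi\cdot\phi\circ f^j\,dm=\sum_{j=0}^{Np-1}\int\phi\,L^j\psi\,dm.$$
As in \cite{gs1,gs2}, the integral of $\psi$ against the Birkhoff sum $\sum_{q\geq0}\sum_{j<p}\phi\circ f^{qp+j}$ means $\lim_NS_N(\psi)$. Put also
$$\Gamma(\psi)=\sum_{\lambda\in\Lambda\setminus\{1\}}\frac1{1-\lambda}\int\phi\,\Phi_\lambda\psi\,dm,\qquad G(x)=\Gamma(1_{[a,x]}).$$
The functional $\Gamma$ is bounded on $L^1$, so $G$ is Lipschitz.

\begin{theorem}[Birkhoff sum formula]\label{birkhoff}
Let $\beta\in[0,1)$ and $f\in\B^{2+\beta}_{exp}(C)$. For a continuous $\alpha\colon I\to\mathbb C$, conditions A and B are equivalent.
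\begin{itemize}
\item[A.] Equation (\ref{tce}) holds on $I\setminus C$ for some $v\in\B^{1+\beta}(C)$.
\item[B.] There are $\phi\in\B^\beta(C)$ with
\begin{equation}\label{mean}
\int\phi\,\Phi_1\psi\,dm=0\quad\text{for all }\psi\in BV,
\end{equation}
and a Lipschitz function $H$ with $DH\circ f-DH\in\B^\beta(C)$ (modulo null sets), such that for all $x\in I$
\begin{equation}\label{rep}
\alpha(x)=H(x)+G(x)+\int1_{[a,x]}\Big(\sum_{q=0}^\infty\sum_{j=0}^{p-1}\phi\circ f^{qp+j}\Big)dm .
\end{equation}
\end{itemize}
When they hold, $\alpha$ is Log-Lipschitz, and in B one can take
\begin{equation}\label{phi}
\phi=-\frac{Dv+D^2f\cdot\alpha}{Df}
\end{equation}
and $H$ with $DH\circ f=DH$ almost everywhere.
\end{theorem}

\begin{remark}\label{sign}
The invariance of $DH$ is more than \cite[Theorem 7.1]{gs2} asserts. The minus sign in (\ref{phi}) is missing from the statement there, but is present in its proof.
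\end{remark}

Both implications rest on the next lemma.

\begin{lemma}\label{key}
Let $f\in\B^2_{exp}(C)$ and $\phi\in\B^0(C)$. Let $\alpha$ be continuous, and define $v\in\B^0(C)$ by (\ref{tce}). Then
\begin{equation}\label{dual}
T_\alpha(\psi-L\psi)=\int\phi\psi\,dm\quad\text{for all }\psi\in BV
\end{equation}
if and only if $v\in\B^1(C)$ and (\ref{phi}) holds.
\end{lemma}

\begin{proof}
By linearity it is enough to consider $\psi$ vanishing outside one $I_i$. Change variables by the homeomorphism $f_i$, whose orientation turns $|Df|$ into $Df$. Then substitute $\alpha\circ f_i=v_i+Df_i\cdot\alpha$. This gives
\begin{equation}\label{change}
T_\alpha(L\psi)=\int_{I_i}\frac{\psi}{Df}\,d(\alpha\circ f_i)
=\int_{I_i}\frac{\psi}{Df}\,dv_i+\int_{I_i}\frac{\psi}{Df}\,\alpha\,D^2f\,dm+T_\alpha(\psi).
\end{equation}
We used the rule $d(u\alpha)=\alpha\,Du\,dm+u\,d\alpha$ for the $C^1$ function $u=Df_i$. It is valid against $BV$ integrands, as one sees by inserting
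$$(u\alpha)(t')-(u\alpha)(t)=\alpha(t)\big(u(t')-u(t)\big)+u(t')\big(\alpha(t')-\alpha(t)\big)$$
in the Riemann sums.

If $v\in\B^1(C)$ and (\ref{phi}) holds, then $dv_i=Dv\,dm$ and (\ref{change}) is (\ref{dual}). Conversely, assume (\ref{dual}) and take $\psi=Df\cdot1_{[x,y]}$ with $[x,y]\subset I_i$. Then (\ref{change}) reads
$$v_i(y)-v_i(x)=-\int_x^y(\phi\,Df+\alpha\,D^2f)\,dm .$$
The integrand is continuous on $I_i$, so $v\in\B^1(C)$ and (\ref{phi}) holds.
\end{proof}

Applying (\ref{dual}) to $\psi,L\psi,\dots,L^{N-1}\psi$ and adding, we get
\begin{equation}\label{tele}
T_\alpha(\psi)=\sum_{j=0}^{N-1}\int\phi\,L^j\psi\,dm+T_\alpha(L^N\psi).
\end{equation}
We now stop this sum at a logarithmic time, a standard device also used in \cite{gs1}.

\begin{corollary}\label{loglip}
If (\ref{dual}) holds, then $\alpha$ is Log-Lipschitz, and hence $\beta$-H\"older for all $\beta<1$. More precisely, for $\epsilon=y-x>0$,
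$$|\alpha(y)-\alpha(x)|\leq\epsilon\Big(3A|\alpha|_\infty+|\phi|_\infty+|\phi|_\infty\frac{\log^+(1/\epsilon)}{\log(1/\theta)}\Big).$$
\end{corollary}

\begin{proof}
Take $\psi=1_{[x,y]}$ in (\ref{tele}). By (\ref{LY}) and (\ref{T}),
$$|\alpha(y)-\alpha(x)|\leq N|\phi|_\infty\,\epsilon+A|\alpha|_\infty(2\theta^N+\epsilon).$$
Choose the least $N\geq0$ with $\theta^N\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birkhoff} ($B\implies A$)]
We have $\sum_{j<p}\lambda^j=0$ for $\lambda\in\Lambda\setminus\{1\}$. Together with (\ref{mean}), this gives
$$S_{N+1}(\psi)-S_N(\psi)=\sum_{j=0}^{p-1}\int\phi\,K^{Np+j}\psi\,dm\qquad(N\geq1).$$
So $S_N$ converges in the norm of $BV^*$. Hence the Lipschitz functions $\alpha_N(x)=H(x)+G(x)+S_N(1_{[a,x]})$ converge uniformly to $\alpha$, and by (\ref{T})
$$T_\alpha(\psi)=\lim_NT_{\alpha_N}(\psi)=\int\psi\,DH\,dm+\Gamma(\psi)+\lim_NS_N(\psi).$$
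Replace $\psi$ by $\psi-L\psi$. The three terms on the right become
$$\int(DH-DH\circ f)\psi\,dm,\qquad\int\phi\,(\Pi\psi-\Phi_1\psi)\,dm,\qquad\int\phi\,(\psi-\Pi\psi)\,dm .$$
By (\ref{mean}) their sum is $\int\tilde\phi\psi\,dm$, where $\tilde\phi=\phi+DH-DH\circ f\in\B^\beta(C)$. By Lemma \ref{key}, the function $v=\alpha\circ f-Df\cdot\alpha$ lies in $\B^1(C)$, with $Dv=-\tilde\phi\,Df-\alpha\,D^2f$. By Corollary \ref{loglip}, this derivative belongs to $\B^\beta(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birkhoff} ($A\implies B$)]
Define $\phi$ by (\ref{phi}). Lemma \ref{key} gives (\ref{dual}). By Corollary \ref{loglip}, $\alpha$ is Log-Lipschitz, so $\phi\in\B^\beta(C)$. Applying (\ref{dual}) to $\Phi_\lambda\psi$ gives
$$(1-\lambda)\,T_\alpha(\Phi_\lambda\psi)=\int\phi\,\Phi_\lambda\psi\,dm .$$
For $\lambda=1$ this is (\ref{mean}). The other values of $\lambda$ give $T_\alpha(\Pi\psi)=T_\alpha(\Phi_1\psi)+\Gamma(\psi)$. By (\ref{tele}) we have $S_N(\psi)=T_\alpha(\psi)-T_\alpha(L^{Np}\psi)$. So $S_N(\psi)$ converges, and
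\begin{equation}\label{final}
T_\alpha(\psi)=T_\alpha(\Phi_1\psi)+\Gamma(\psi)+\lim_NS_N(\psi).
\end{equation}
The functional $T_\alpha\circ\Phi_1$ is bounded on $L^1$, so it is integration against some $u\in L^\infty$. Since $\Phi_1L=\Phi_1$, we have $u\circ f=u$ almost everywhere. For $\psi=1_{[a,x]}$, equation (\ref{final}) is (\ref{rep}) with $H(x)=\alpha(a)+\int_a^xu\,dm$.
\end{proof}

\section{Horizontal directions}\label{horizontal}

From now on functions are real valued, and $f\in\B^k_{exp}(C)$ with $k\geq1$. Let $X$ be the space of all bounded functions on $I$ that vanish on $C$, with the supremum norm. We identify it with $\ell^\infty(I\setminus C)$. Define $\mathcal D\colon X\to X$ by
$$\mathcal D\alpha=\alpha\circ f-Df\cdot\alpha\quad\text{on }I\setminus C .$$
The operator $\alpha\mapsto(\alpha\circ f)/Df$ has norm less than one, so $\mathcal D$ is invertible. The Neumann series for $\alpha_v=\mathcal D^{-1}v$ is
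$$\alpha_v(x)=-\sum_{0\leq j<M(x)}\frac{v(f^j(x))}{Df^{j+1}(x)},$$
where $M(x)\in\{0,1,\dots,\infty\}$ is the first time at which the orbit of $x$ meets $C$. For $v\in\B^k(C)$ and $c\in\hat C$, put
\begin{equation}\label{J}
J(f,c,v)=v(c)-\alpha_v(f(c))=v(c)+\sum_{0\leq j<M(f(c))}\frac{v(f^{j+1}(c))}{Df^{j+1}(f(c))}.
\end{equation}
These are the bounded functionals of \cite[Section 8]{gs2}. Their common kernel in $\B^k(C)$ is the {\it horizontal space} $E^h(f)$.

\begin{theorem}[Horizontal vectors]\label{hor}
The space $E^h(f)$ has codimension $2n$ in $\B^k(C)$. For $v\in\B^k(C)$, conditions A and B are equivalent.
\begin{itemize}
\item[A.] $v\in E^h(f)$.
\item[B.] Equation (\ref{tce}) on $I\setminus C$ has a continuous solution $\alpha$ that vanishes on $C$.
\end{itemize}
\end{theorem}

For $k\geq2$, Theorem \ref{birkhoff} shows that this solution is Log-Lipschitz and has the form (\ref{rep}). We will not need that, nor anything else from Section \ref{secB}.

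\begin{lemma}\label{cont}
Let $\sigma>1$ and let $u\colon I\to\R$ be bounded. Suppose that, for every $i$ and every $x\in I_i$,
$$\sigma|u(y)-u(x)|\leq|u(f_i(y))-u(f_i(x))|+o(1)\quad\text{as }y\to x\text{ in }I_i .$$
Then $u$ is continuous.
\end{lemma}

\begin{proof}
The number $e=\sup_x\limsup_{y\to x}|u(y)-u(x)|$ is finite. Any $y$ close enough to $x$ lies in a common closed interval $I_i$ with $x$. So $\sigma e\leq e$, and $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hor}]
Let $c\in\hat C$ be an endpoint of $I_i$. For integers $s\geq1$, let $v_s(x)=(1-|x-c|/|I_i|)^s$ on $I_i$, and let $v_s=0$ on the other branches. Then $v_s(c)=1$, $v_s$ vanishes on the rest of $\hat C$, and $v_s\to0$ boundedly on $I\setminus C$. By dominated convergence in (\ref{J}), the vector $(J(f,c',v_s))_{c'\in\hat C}$ tends to the coordinate vector indexed by $c$. So the linear map $v\mapsto(J(f,c',v))_{c'}$ is onto $\R^{\hat C}$, and its kernel has codimension $2n$.

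A solution as in B must be $\alpha_v$. Since $\alpha_v$ vanishes on $C$, condition A says that $v_i=\alpha_v\circ f_i-Df_i\cdot\alpha_v$ also holds at the endpoints of each $I_i$. If $\alpha_v$ is continuous, this follows by taking limits. Conversely, under A we have, as $y\to x$ in $I_i$,
$$Df_i(y)\big(\alpha_v(y)-\alpha_v(x)\big)=\alpha_v(f_i(y))-\alpha_v(f_i(x))+o(1),$$
and Lemma \ref{cont} applies.
\end{proof}

\section{Topological classes are smooth submanifolds}

Given $h\colon I\to\R$ and a possibly degenerate interval $Q=[x,y]\subset I$, write
$$\Delta(Q)=h(y)-h(x)$$
for the {\it signed} increment of $h$. Playing a cut into two pieces against an expansion larger than two is familiar for lengths of intervals, see for instance \cite[Proposition 2.1]{bs1}. We apply the same idea to $\Delta$.

\begin{proposition}[Automatic monotonicity]\label{order}
Let $f\in\B^1_{exp}(C)$ and $1<\sigma<\inf|Df|$. There is $\delta>0$ with the following property. Let $h\colon I\to\R$ be any function with $|h-\id|_\infty\leq\delta$ such that, for every $i$ and every closed interval $Q\subset I_i$,
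\begin{equation}\label{incr}
\Delta(f_i(Q))=t\,\Delta(Q)\quad\text{for some }t=t(i,Q)\geq\sigma .
\end{equation}
Then $h$ is continuous and strictly increasing.
\end{proposition}

\begin{proof}
Continuity follows from Lemma \ref{cont}. Fix $N$ with $\sigma^N>2$. The finite set $\{x\colon M(x)<N\}$ divides $I$ into closed intervals, which we call cylinders. Choose $\delta$ so that every cylinder is longer than $2\delta$.

On each cylinder, $f^N$ extends to a composition of $N$ branches $f_i$. So a closed interval $Q$ inside a cylinder is mapped onto an interval $Q^*\subset I$ with
\begin{equation}\label{iter}
|Q^*|\geq\sigma^N|Q|,\qquad\Delta(Q^*)=t\,\Delta(Q)\quad\text{for some }t\geq\sigma^N .
\end{equation}
Now let $Q$ be any closed interval with $\Delta(Q)\leq0$. Then $|Q|\leq2\delta$, so $Q$ contains no cylinder. Hence $Q$ splits into two adjacent intervals $Q_1$ and $Q_2$, possibly degenerate, each inside a cylinder. Note that $\Delta(Q)=\Delta(Q_1)+\Delta(Q_2)$.

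Let $d=\sup_Q(-\Delta(Q))\in[0,2\delta]$. If $\Delta(Q)\leq0$, then (\ref{iter}) gives $-\Delta(Q_j)\leq\sigma^{-N}d$ for $j=1,2$. Therefore $d\leq2\sigma^{-N}d$. So $d=0$, and $h$ is nondecreasing.

Let $\ell=\sup\{|Q|\colon\Delta(Q)=0\}\in[0,2\delta]$. If $\Delta(Q)=0$, then $\Delta(Q_j)=0$ for $j=1,2$, by monotonicity. By (\ref{iter}), $\Delta(Q_j^*)=0$ and $|Q_j|\leq\sigma^{-N}\ell$. Therefore $\ell\leq2\sigma^{-N}\ell$. So $\ell=0$, and $h$ is strictly increasing.
\end{proof}

The next lemma is the standard smoothness of composition. We include the proof, since it determines the regularity of the manifold.

\begin{lemma}\label{omega}
Let $r\geq0$ be an integer, $U$ a compact interval and $Y$ a set. Let $W\subset\ell^\infty(Y)$ be the open set of functions whose range has its closure in the interior of $U$. Then $(u,h)\mapsto u\circ h$ is a $C^r$ map from $C^r(U)\times W$ to $\ell^\infty(Y)$.
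\end{lemma}

\begin{proof}
For $r=0$ use the uniform continuity of $u$. For $r\geq1$, the mean value theorem and the uniform continuity of $Du$ show that the derivative is $(w,\xi)\mapsto(Du\circ h)\,\xi+w\circ h$. The coefficient $Du\circ h$ is $C^{r-1}$ in $(u,h)$, by induction. The operator $w\mapsto w\circ h$ is $C^{r-1}$ in $h$, with $j$th derivative $(D^jw\circ h)\,\xi_1\cdots\xi_j$. Indeed, uniformly for $|w|_{C^r}\leq1$, the first order Taylor remainder of $D^jw$ is quadratic for $j\leq r-2$, and $D^{r-1}w$ is Lipschitz.
\end{proof}

\begin{theorem}[Manifold structure of topological classes]\label{manifold}
Let $f\in\B^k_{exp}(C)$ with $k\geq1$, and let $r=[k]$ be the integer part of $k$. Then $\mathcal T(f)$ is an embedded $C^r$ submanifold of $\B^k(C)$ of codimension $\#\hat C=2n$, modelled on $E^h(f)$. Its tangent space at $g$ is $E^h(g)$.
\end{theorem}

\begin{proof}
We have $\mathcal T(g)=\mathcal T(f)$ for $g\in\mathcal T(f)$. The closed subspaces $E^h(g)$ all have the same finite codimension, so they are isomorphic. It therefore suffices to describe $\mathcal T(f)$ near $f$.

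\smallskip
\noindent{\it Step 1. A candidate for the conjugacy.}
For $g\in\B^k(C)$, continue each $g_i$ beyond the endpoints of $I_i$ by its Taylor polynomials of degree $r$ at those points. This extension is linear in $g$, and bounded into $C^r(U)$ for each compact interval $U$. Fix $\sigma$ and $\delta$ as in Proposition \ref{order}. After decreasing $\delta$, there is a neighbourhood $\mathcal U$ of $f$ in $\B^k(C)$ such that, for $g\in\mathcal U$,
\begin{equation}\label{exp}
|Dg_i|\geq\sigma\text{ and $Dg_i$ has the sign of $Df_i$ on }U_i=[c_{i-1}-\delta,c_i+\delta].
\end{equation}
For $g\in\mathcal U$ and $\eta\in X$ with $|\eta|_\infty<\delta$, put $h=\id+\eta$, and define $\Psi(g,\eta)\in X$ by
$$\Psi(g,\eta)=h\circ f_i-g_i\circ h\quad\text{on the interior of }I_i .$$
The first term is continuous and affine in $\eta$, so $\Psi$ is $C^r$ by Lemma \ref{omega}. Moreover
$$\Psi(f,0)=0,\qquad D\Psi(f,0)(v,\alpha)=\mathcal D\alpha-v .$$
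Since $\mathcal D$ is invertible, the implicit function theorem applies. After shrinking $\mathcal U$, it gives a $C^r$ map $g\mapsto\eta_g$ with $\eta_f=0$, $|\eta_g|_\infty<\delta$ and $\Psi(g,\eta_g)=0$. Its derivative at $f$ is $v\mapsto\alpha_v$. Thus $h_g=\id+\eta_g$ fixes each point of $C$, maps $I_i$ into $U_i$, and satisfies
\begin{equation}\label{conj}
g_i\circ h_g=h_g\circ f_i
\end{equation}
on the interior of each $I_i$.

\smallskip
\noindent{\it Step 2. The equations.}
Define a $C^r$ map $F\colon\mathcal U\to\R^{\hat C}$ by
$$F(g)=\big(g(c)-h_g(f(c))\big)_{c\in\hat C}.$$
Then $F(g)=0$ exactly when (\ref{conj}) holds on all the {\it closed} intervals $I_i$. We have $F(f)=0$ and, by (\ref{J}),
$$DF(f)\,v=\big(v(c)-\alpha_v(f(c))\big)_{c\in\hat C}=\big(J(f,c,v)\big)_{c\in\hat C}.$$
By Theorem \ref{hor} this map is onto, with kernel $E^h(f)$. So near $f$ the set $F^{-1}(0)$ is a $C^r$ submanifold of codimension $2n$, tangent to $E^h(f)$ at $f$. It remains to prove that $F^{-1}(0)=\mathcal T(f)\cap\mathcal U$.

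\smallskip
\noindent{\it Step 3. Maps in the class satisfy the equations.}
Let $g\in\mathcal T(f)\cap\mathcal U$, with conjugacy $h$. Then $h(I_i)=I_i$ and $h=h_g$ on $C$. On the interior of $I_i$, by (\ref{exp}),
$$\sigma|h-h_g|\leq|g_i\circ h-g_i\circ h_g|=|h-h_g|\circ f_i .$$
Taking suprema gives $h_g=h$. So $h_g$ is continuous, (\ref{conj}) extends to the endpoints, and $F(g)=0$.

\smallskip
\noindent{\it Step 4. Solutions of the equations are in the class.}
Let $F(g)=0$ and $h=h_g$. For $Q=[x,y]\subset I_i$, equation (\ref{conj}) and the mean value theorem give $z\in U_i$ with
$$h(f_i(y))-h(f_i(x))=Dg_i(z)\,\big(h(y)-h(x)\big).$$
By (\ref{exp}), this is (\ref{incr}) with $t=|Dg_i(z)|$. By Proposition \ref{order}, $h$ is continuous and strictly increasing. It fixes $C$, so it is a homeomorphism of $I$ with $h(I_i)=I_i$. Hence (\ref{conj}) does not involve the extensions, and $g_i=h\circ f_i\circ h^{-1}$ on $I_i$. In particular $g$ takes values in $I$. It is expanding by (\ref{exp}), so $g\in\mathcal T(f)$.
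\end{proof}

\begin{remark}\label{count}
In \cite[Theorem 10.2]{gs2} it is assumed that $k\geq3$ and that $f$ is locally Lasota--Yorke stable, and the manifold is of class $C^{[k/2]}$. The proof there also has one equation for each element of $\hat C$, but their number is recorded as $2n-2$. In $\B^k(C)$ the correct codimension is $2n$. For example, the doubling map of $[0,1]$ has $n=2$, and every $g$ in its class satisfies the four independent conditions
$$g(0^+)=g(\tfrac12^+)=0,\qquad g(\tfrac12^-)=g(1^-)=1.$$
If $f(a^+),f(b^-)\in\{a,b\}$, then $\mathcal T(f)$ lies in the affine subspace where these two values are prescribed, and its codimension in that subspace is $2n-2$.
\end{remark}

\end{document}
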